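\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{Sharp stability and rigidity for the loss of concentration\\ under divergence-free drifts}
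\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hess-Childs, Raqu\'epas, and Rowan showed that a solution of the advection-diffusion equation on $\R^d$ with bounded divergence-free drift is less concentrated than the solution of the heat equation with symmetrized data. We prove this comparison with a remainder term. The loss of concentration, measured at one time and at one volume, controls the squared $L^2_tH^1_x$ distance between truncations of the two solutions, modulo translations. The exponent is optimal, the constant is independent of the drift, and the result holds for dissipative solutions with any locally integrable drift. Equality holds exactly when the data agree up to translation and the drift is tangent to the spheres around a moving center. This settles their conjecture on the equality cases, which needs to be corrected. For a point source, we obtain global remainder terms for the entropy and the variance with constants independent of the dimension.
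\end{abstract}

\section{Introduction}

Let $d\geq2$ and let $u:[0,\infty)\times\R^d\to\R^d$ be divergence-free. This paper concerns the gap between the solutions of
\begin{equation}\label{eq:pde}
\begin{cases}\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0\\ \theta_0=\mu\end{cases}
\qquad\text{and}\qquad
\begin{cases}\partial_t\varphi-\Delta\varphi=0\\ \varphi_0=\nu,\end{cases}
\end{equation}
where subscripts denote evaluation in time. For bounded $u$ and symmetric decreasing $\nu$, Hess-Childs, Raqu\'epas, and Rowan \cite[Theorem 1.7]{HRR} proved that if $\mu$ is less concentrated than $\nu$, then $\theta_t$ is less concentrated than $\varphi_t$. They left open when the comparison is strict, and conjectured that equality requires $u$ to generate rigid motions \cite[Conjecture 2.3]{HRR}.

We bound the gap from below, with the optimal exponent, and find all cases of equality. As an illustration, suppose that $u$ is bounded, let $\mathrm{d}X_s=u(s,X_s)\dd s+\sqrt2\dd W_s$ with $X_0=y$, and let $\theta_s$ be the density of $X_s$. Writing $\Phi_s$ for the heat kernel, we show that
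\[
\Var(X_t)\geq 2dt+c\int_0^t\inf_{a\in\R^d}\|\theta_s-\Phi_s(\,\cdot-a)\|_{L^1}^2\dd s
\]
for a universal constant $c>0$. Moreover, $\Var(X_t)=2dt$ if and only if there is a path $a$ starting at $y$ such that $u(s,x)-\dot a(s)$ is orthogonal to $x-a(s)$ almost everywhere in $(0,t)\times\R^d$.

\subsection{Statement of main results}

We keep the notation of \cite{HRR}. For $\mu$ in the space $\mathcal M_+(\R^d)$ of finite positive measures, set
\[
C_\mu(\alpha):=\sup\{\mu(E):|E|=\alpha\},
\]
and write $\mu\preceq\nu$ if $C_\mu\leq C_\nu$ on $[0,\infty)$. Densities in $L^1_+(\R^d)$ are identified with measures. A measure is \emph{symmetric decreasing} if it is the sum of a radial nonincreasing density and a nonnegative multiple of $\delta_0$.

To allow unbounded drifts, we work with solutions that obey the usual energy inequalities.

\begin{definition}\label{def:solution}
Let $u\in L^1_{\rm loc}([0,\infty)\times\R^d)$ be divergence-free. A \emph{dissipative solution} with datum $\mu$ is a narrowly continuous curve $(\theta_s)_{s\geq0}$ in $\mathcal M_+(\R^d)$, with $\theta_0=\mu$, such that:
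\begin{enumerate}[(D1)]
\item $\theta\in L^\infty_{\rm loc}((0,\infty);L^\infty)\cap L^2_{\rm loc}((0,\infty);H^1)$, and $\partial_t\theta+\nabla\cdot(u\theta)=\Delta\theta$ in the sense of distributions on $(0,\infty)\times\R^d$;
\item $\theta_s\preceq\mu$ for all $s>0$;
\item for almost every $s>0$, all $t>s$, and all convex $F\in C^2([0,\infty))$ vanishing near $0$,
\begin{equation}\label{eq:energy}
\int F(\theta_t)\dd x+\int_s^t\!\!\int F''(\theta_\tau)|\nabla\theta_\tau|^2\dd x\dd\tau\leq\int F(\theta_s)\dd x.
\end{equation}
\end{enumerate}
\end{definition}

Condition (D2) plays the role of \eqref{eq:energy} at $s=0$. The class contains the solutions studied in \cite{HRR}.

\begin{proposition}\label{prop:existence}
A dissipative solution with constant mass exists if $u/(1+|x|)\in L^1_{\rm loc}([0,\infty);L^\infty)$, and also if $\mu\in L^\infty$ and $u/(1+|x|)\in L^1_{\rm loc}([0,\infty);L^1+L^\infty)$. If $u$ is bounded, the usual solution is the only dissipative solution.
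\end{proposition}

\noindent\textbf{Standing assumptions.} Throughout, $\nu\neq0$ is symmetric decreasing, $\varphi_s:=\e^{s\Delta}\nu$, and $\theta$ is a dissipative solution with datum $\mu\preceq\nu$. The \emph{deficit} is
\[
D(t,\alpha):=C_{\varphi_t}(\alpha)-C_{\theta_t}(\alpha).
\]

\begin{definition}
Fix a smooth nondecreasing $G$ with $G=0$ on $[0,\frac12]$ and $G(z)=z$ for $z\geq1$. For $h>0$, let $G_h(z):=hG(z/h)$ and
\[
\dist_h(f,g):=\inf_{a\in\R^d}\big\|G_h(f(a+\cdot\,))-G_h(g)\big\|_{H^1(\R^d)}.
\]
\end{definition}

Thus $\dist_h$ is the $H^1$ distance modulo translations, after cutting off values below an arbitrarily small height $h$. Our main result is the following.

\begin{theorem}\label{thm:main}
We have $\theta_t\preceq\varphi_t$ for all $t\geq0$. Moreover, for $0<t_0<t_1<t$ and $h,A>0$, there is $c=c(d,\nu,t_0,t_1,t,h,A)>0$ such that
\begin{equation}\label{eq:main}
D(t,\alpha)\geq c\,\alpha\,\cR\quad\text{for all }0<\alpha\leq A,
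\qquad\text{where}\quad \cR:=\int_{t_0}^{t_1}\dist_h(\theta_s,\varphi_s)^2\dd s.
\end{equation}
The constant does not depend on $u$ or $\mu$.
\end{theorem}

The exponent is optimal for every $\nu$, even among smooth drifts.

\begin{proposition}\label{prop:sharp}
There is a divergence-free $v\in C_c^\infty(\R^d;\R^d)$ with the following property. If $\mu=\nu$, $u=\varepsilon v$, and $h<\varphi_{t_0}(0)$, then $\sup_\alpha D(t,\alpha)=O(\varepsilon^2)$ and $\liminf_{\varepsilon\to0}\varepsilon^{-2}\cR>0$.
\end{proposition}

The same remainder appears in the inequalities for $L^p$ norms, the variance, and the entropy $H(f):=-\int f\log f$.

\begin{corollary}\label{cor:functionals}
For $1<p\leq\infty$, there is $c=c(d,\nu,t_0,t_1,t,h,p)>0$ such that
\[
\|\theta_t\|_{L^p}\leq\|\varphi_t\|_{L^p}-c\cR.
\]
If $\theta_t$ and $\varphi_t$ are probability densities, then, with $c=c(d,\nu,t_0,t_1,t,h)>0$,
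\[
\Var(\theta_t)\geq\Var(\varphi_t)+c\cR\qquad\text{and}\qquad H(\theta_t)\geq H(\varphi_t)+c\cR,
\]
the latter provided that both entropies are finite.
\end{corollary}

We next describe the equality cases.

\begin{theorem}\label{thm:rigidity}
For $t>0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $D(t,\alpha)=0$ for some $\alpha\in(0,\infty)$;
\item $\|\theta_t\|_{L^p}=\|\varphi_t\|_{L^p}$ for some $p\in(1,\infty]$;
\item $\varphi_s\preceq\theta_s$ for all $s\in[0,t]$;
\item there is an absolutely continuous path $a:[0,t]\to\R^d$ such that $\mu=\nu(\,\cdot-a(0))$ and
\begin{equation}\label{eq:tangent}
\big(u(s,x)-\dot a(s)\big)\cdot\big(x-a(s)\big)=0\quad\text{for almost every }(s,x)\in(0,t)\times\R^d.
\end{equation}
\end{enumerate}
In this case $\theta_s=\varphi_s(\,\cdot-a(s))$ for all $s\in[0,t]$. If $\theta_t$ and $\varphi_t$ are probability densities with the same finite variance, or the same finite entropy, then (i)--(iv) hold.
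\end{theorem}

Conjecture 2.3 of \cite{HRR} asserts that (iii) holds if and only if $\mu$ is a translate of $\nu$ and
\begin{equation}\label{eq:rigid}
u(s,x)=v(s)+\Omega(s)x\quad\text{with}\quad\Omega(s)^\top=-\Omega(s).
\end{equation}
The assertion about $\mu$ is therefore correct. The assertion about $u$ requires more starting points.

\begin{corollary}\label{cor:conjecture}
There are nonzero smooth compactly supported drifts for which (iii) holds with $\mu=\nu$, so the conjecture is false as stated. If, for one drift $u$, (iii) holds with $\mu=\nu(\,\cdot-y_i)$ for each of $d$ affinely independent points $y_1,\dots,y_d$, then \eqref{eq:rigid} holds almost everywhere on $(0,t)\times\R^d$. The number $d$ cannot be lowered.
\end{corollary}

For bounded drifts, condition \eqref{eq:tangent} is itself stable.

\begin{theorem}\label{thm:drift}
Suppose that $\|u\|_{L^\infty}\leq U$. Let $0<t_0<t_1<t$ and $R,\alpha>0$. There is a Lipschitz path $a:[t_0,t_1]\to\R^d$ such that, with norms taken in the variables $(s,y)$,
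\begin{multline*}
\big\|\theta_s(a(s)+y)-\varphi_s(y)\big\|^2_{L^2((t_0,t_1);H^1(B_R))}\\
+\big\|\big(u(s,a(s)+y)-\dot a(s)\big)\cdot y\big\|^2_{H^{-1}((t_0,t_1)\times B_R)}\leq C\,D(t,\alpha),
\end{multline*}
where $C=C(d,\nu,t_0,t_1,t,R,\alpha,U)$.
\end{theorem}

Our last result concerns $\nu=\delta_0$. Here we need no cutoff in height or in time, and we can track the dimension. Let $H_p(f):=\frac1{1-p}\log\int f^p$ be the R\'enyi entropy, with $H_1:=H$.

\begin{theorem}\label{thm:point}
Let $\nu=\delta_0$, let $t>0$, and suppose that $\theta_t$ has mass one. Set
\[
\cA:=\frac1t\int_0^t\inf_{a\in\R^d}\|\theta_s-\Phi_s(\,\cdot-a)\|_{L^1}^2\dd s.
\]
There is a universal constant $c>0$ such that
\begin{align}
H_p(\theta_t)&\geq H_p(\Phi_t)+c\,\big(p(2-p)\big)^{d/2}\cA\qquad\text{for }1\leq p<2,\label{eq:renyi}\\
\Var(\theta_t)&\geq2dt+c\,t\cA,\label{eq:variance}\\
\sup_{\alpha>0}D(t,\alpha)&\geq c\,d^{-1}\cA.\label{eq:supD}
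\end{align}
\end{theorem}

\section{Discussion and background}

\subsection{Interpretation and optimality of the results}

By Theorem~\ref{thm:rigidity}, a drift keeps up with the heat equation only if it carries the level sets along as concentric spheres. It may stir each sphere in any incompressible way, and this is the freedom missing from \eqref{eq:rigid}. Theorem~\ref{thm:main} says that any other deformation has a cost, which no later stirring can recover. Three examples explain the form of our estimates.

\emph{Dimension dependence.} Take $\mu=\nu=\delta_0$ and $u=\dot b(s)(x_1,-x_2,0,\dots,0)$. A dissipative solution is given by the centered Gaussian with variances
\[
\sigma_\pm(s)=2\int_0^s\e^{\pm2(b(s)-b(\tau))}\dd\tau
\]
in the first two coordinates and $2s$ in the others. Then $H(\theta_t)-H(\Phi_t)=\frac12\log(\sigma_+\sigma_-/4t^2)$ and $\Var(\theta_t)-2dt=\sigma_++\sigma_--4t$. For $b(s)=\varepsilon s$, these two quantities and $\cA$ are of order $\varepsilon^2$ and do not depend on $d$. Hence \eqref{eq:variance}, and \eqref{eq:renyi} with $p=1$, are optimal both in the exponent and in the dependence on $d$. We do not know the best power of $d$ in \eqref{eq:supD}.

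\emph{The time integral is needed.} In the same example, let $b$ be a bump with maximum $b(s_0)=1$, supported within $\varepsilon$ of $s_0\in(0,t]$. The symmetric decreasing rearrangement of $\theta_t$ is $\Phi_{t+O(\varepsilon)}$, so $\sup_\alpha D(t,\alpha)\to0$. However, $\sigma_\pm(s_0)\to2s_0\e^{\pm2}$. Thus the deficit cannot control the distance at a fixed time uniformly in $u$.

\emph{The cutoff in height is needed for general $\nu$.} Take $u=0$, $\nu=(1+|x|)^{-d-1}$, and $\mu=\indc_{B_n}\nu$. For fixed $t$ and $\alpha$, we have $D(t,\alpha)=O(\e^{-n^2/8t})$. Both solutions are symmetric decreasing, so their $L^2$ distance modulo translations is $\|\e^{s\Delta}(\nu-\mu)\|_{L^2}$, which decays only polynomially in $n$. Without the cutoff, \eqref{eq:main} therefore fails, and it fails with any power of the distance.

\subsection{Rearrangements and two stability theorems}

We write $f^*$ for the symmetric decreasing rearrangement of $f\in L^1_+$ and $E^*$ for the centered ball of volume $|E|$; see \cite[Chapter 3]{LL}. Radial functions are also viewed as functions of $r=|x|$, with a prime denoting $\partial_r$. We use the following standard facts.

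First, $C_f(|B_r|)=\int_{B_r}f^*$. If $g$ is a symmetric decreasing density or measure, and $\psi$ is radial, Lipschitz, and either compactly supported or of Schwartz class, then
\begin{equation}\label{eq:parts}
\int\psi\,(g-f^*)=-\int_0^\infty\psi'(r)M(r)\dd r,\qquad M(r):=\int_{B_r}(g-f^*).
\end{equation}
Here $M\geq0$ if $f\preceq g$. Second, for $z>0$,
\begin{equation}\label{eq:Gamma}
\Gamma_f(z):=\int(f-z)_+=\max_{\alpha\geq0}\big(C_f(\alpha)-z\alpha\big),
\end{equation}
and the maximum is attained at $\alpha=|\{f>z\}|$. Hence $f\preceq g$ implies $\int F(f)\leq\int F(g)$ for convex nondecreasing $F$ with $F(0)=0$, and $\|f\|_{L^p}\leq\|g\|_{L^p}$ for $1\leq p\leq\infty$. Third, rearrangement is a contraction on $L^2$. Finally, if $f\in H^1\cap L^1_+$ and $k\geq0$ is Borel, then
\begin{equation}\label{eq:PS}
\int k(f)|\nabla f|^2\geq\int k(f^*)|\nabla f^*|^2.
\end{equation}
For bounded $k$, the left side is $\|\nabla K(f)\|_{L^2}^2$ with $K(z)=\int_0^z\sqrt k$, and \eqref{eq:PS} is the P\'olya--Szeg\H o inequality. The general case follows by monotone convergence. This also shows that the left side is lower semicontinuous on $H^1$. Changing $k$ on a null set has no effect, since $\nabla f=0$ almost everywhere on the preimage of a null set.

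We rely on two deeper results. The first is the quantitative isoperimetric inequality.

\begin{theorem}[Fusco, Maggi, and Pratelli \cite{FMP}]\label{thm:FMP}
If $E\subset\R^d$ has finite measure and finite perimeter, there is $a\in\R^d$ such that
\[
|E\triangle(a+E^*)|^2\leq C_d\,|E|^{1+1/d}\big(\Per(E)-\Per(E^*)\big).
\]
\end{theorem}

The second, used only for Theorem~\ref{thm:point}, is the stability of the logarithmic Sobolev inequality.

\begin{theorem}[Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL}]\label{thm:LSI}
There is a universal $c_*>0$ such that, if $\tau>0$ and $0\leq v\in H^1(\R^d)$ satisfies $\|v\|_{L^2}=1$ and $v^2\log v^2\in L^1$, then
\[
4\tau\int|\nabla v|^2-\int v^2\log v^2-\frac d2\log(4\pi\e^2\tau)\geq c_*\inf_{a\in\R^d}\big\|v-\Phi_\tau(\,\cdot-a)^{1/2}\big\|_{L^2}^2.
\]
The left side vanishes for $v=\Phi_\tau^{1/2}$.
\end{theorem}

For $\tau=1/4\pi$ and compactly supported $v$, this is \cite[Corollary 1.2]{DEFFL} applied to $v\e^{\pi|x|^2/2}$. The infimum there also runs over scalar multiples, which changes it by at most a factor of $2$ for nonnegative unit vectors. The general case follows by scaling and cutting off.

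\subsection{Related literature}

Comparison by symmetrization goes back to Talenti \cite{Tal} for elliptic equations and Bandle \cite{Ban} for parabolic equations; see also \cite{ALT90,MR}. For smooth bounded divergence-free drifts, the relation $\theta_t\preceq\e^{t\Delta}\theta_0^*$ was proved by Gallagher, Gallay, and Lions \cite[Section 4]{GGL}, using operator splitting as in \cite{HRR}. They also observed that equality of the masses and second moments forces the two densities to agree at that time. Sharp $L^p$ smoothing estimates in the presence of such drifts are due to Carlen and Loss \cite{CL}, and an elliptic comparison for exit times is in \cite{INRZ}.

Equality in Talenti's elliptic inequality was characterized in \cite{ALT86}. Quantitative forms were given in \cite{ABMP} and, with sharp exponents, by Acampora, Lamboley, and Mazari-Fouquer \cite{ALM}. The closest parabolic result that we know is due to Mazari \cite{Maz}, who treats stability with respect to the source term for the heat equation in a ball. These stability results involve no drift. Equality in the P\'olya--Szeg\H o inequality was analyzed by Brothers and Ziemer \cite{BZ}, and its stability for general functions in \cite{CEFT}. Proposition~\ref{prop:static} below is an estimate of this type. It is quadratic in $H^1$ because we compare with a fixed nondegenerate profile.

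\subsection{Overview of the argument}

As explained in \cite{HRR}, strictness is hard to preserve in the limit of an operator splitting. We use only the inequalities \eqref{eq:energy}. They do not involve $u$, which is why our constants do not.

The proof of Theorem~\ref{thm:main} has three steps. First, pairing $\theta_s^*$ with a solution of the backward heat equation gives a monotone quantity. Thus one small deficit at time $t$ forces $\theta_s^*$ to be close to $\varphi_s$ at earlier times. Second, by \eqref{eq:energy}, $\theta$ can then dissipate only slightly more than $\varphi$. Third, a function with nearly the same distribution and dissipation as $\varphi_s$ is close to a translate of $\varphi_s$. For this we apply Theorem~\ref{thm:FMP} to a single level set near the top, and locate the lower level sets by integrating along rays from its center. The resulting $L^1$ bound is upgraded to $H^1$ by an expansion in the spirit of Arnold's energy--Casimir method.

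For Theorem~\ref{thm:point}, we insert Theorem~\ref{thm:LSI} into Gross's method of time-dependent exponents \cite{Gro}, which is also the method of \cite{CL}.

\section{Proof of Theorem~\ref{thm:main}}

We begin with the nondegeneracy of radial solutions of the heat equation.

\begin{lemma}\label{lem:nondeg}
For $s,\rho,r>0$,
\begin{equation}\label{eq:nondeg}
-(\e^{s\Delta}\indc_{B_\rho})'(r)\geq|B_\rho|\,\e^{-\rho^2/4s}\,\frac r{2s}\,\Phi_s(r).
\end{equation}
Moreover, $\nabla\varphi_s(x)=-\beta(s,x)\,x$ with $\beta$ smooth and strictly positive on $(0,\infty)\times\R^d$.
\end{lemma}

\begin{proof}
By the divergence theorem, the left side of \eqref{eq:nondeg} equals
\[
\Phi_s(r)\,\e^{-\rho^2/4s}\int_{\partial B_\rho}\sinh\Big(\frac{ry_1}{2s}\Big)\frac{y_1}\rho\dd\mathcal H^{d-1}(y).
\]
Now use $z\sinh z\geq z^2$ and $\int_{\partial B_\rho}y_1^2/\rho=|B_\rho|$. The function $\beta$ is smooth because $\varphi$ is smooth and radial. It is positive by \eqref{eq:nondeg}, since $\nu$ is a nonzero superposition of $\delta_0$ and indicators of centered balls.
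\end{proof}

\subsection{Reduction to a monotonicity formula and a static inequality}

Call $s>0$ \emph{regular} if (D3) holds starting from $s$, $\theta_s\in H^1$, and $s$ is a Lebesgue point of $\theta:(0,\infty)\to H^1$. Almost every time is regular. The theorem follows from two propositions, proved in the next two subsections.

\begin{proposition}\label{prop:monotone}
Let $t,\rho>0$ and $\psi_s:=\e^{(t-s)\Delta}\indc_{B_\rho}$. For every regular $s<t$,
\[
C_{\theta_t}(|B_\rho|)\leq\int\psi_s\,\theta_s^*.
\]
\end{proposition}

For $L>0$ and $k:[0,\infty)\to[0,\infty)$, and with $M$ as in \eqref{eq:parts}, define
\[
\Lambda(f,g):=\int_0^LrM(r)\dd r,\qquad \cE_k(f,g):=\int k(f)|\nabla f|^2-\int k(g)|\nabla g|^2.
\]

\begin{proposition}\label{prop:static}
Let $s_0,h>0$. There are a compact interval $J$ with $s_0$ in its interior, constants $L,C>0$, and a convex $F\in C^2([0,\infty))$ vanishing near $0$, all depending only on $d,\nu,s_0,h$, with the following property. If $g=\varphi_s$ with $s\in J$, and $f\in H^1\cap L^1_+$ satisfies $f\preceq g$, then
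\begin{align}
\dist_h(f,g)^2&\leq\cE_{F''}(f,g)+C\Lambda(f,g),\label{eq:static1}\\
0\leq\int F(g)-\int F(f)&\leq C\Lambda(f,g).\label{eq:static2}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=|B_\rho|$. Since $\theta_s\preceq\mu\preceq\nu$, Proposition~\ref{prop:monotone} and \eqref{eq:parts} give $C_{\theta_t}(\alpha)\leq\int\psi_s\dd\nu$ for regular $s<t$. As $s\to0$, the right side tends to $\int\psi_0\dd\nu=C_{\varphi_t}(\alpha)$. Hence $\theta_t\preceq\varphi_t$ for every $t$.

Fix $s_0\in[t_0,t_1]$ and take $J,L,F$ from Proposition~\ref{prop:static}. We may shrink $J$ so that $J\subset(0,t)$. Since $C_{\varphi_t}(\alpha)=\int\psi_s\varphi_s$, Proposition~\ref{prop:monotone}, \eqref{eq:parts}, and \eqref{eq:nondeg} give
\begin{equation}\label{eq:backward}
D(t,\alpha)\geq\int\psi_s(\varphi_s-\theta_s^*)\geq c\,\alpha\,\Lambda(\theta_s,\varphi_s)
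\end{equation}
for regular $s\in J$ and $\alpha\leq A$. The function $\varphi$ satisfies \eqref{eq:energy} with equality. So for regular $s<s'$ in $J$, by \eqref{eq:static2},
\[
\int_s^{s'}\cE_{F''}(\theta_\tau,\varphi_\tau)\dd\tau
\leq\int\big(F(\theta_s)-F(\varphi_s)\big)+\int\big(F(\varphi_{s'})-F(\theta_{s'})\big)
\leq C\Lambda(\theta_{s'},\varphi_{s'}).
\]
Integrate \eqref{eq:static1} over $[s,s']$, use \eqref{eq:backward}, and let $s,s'$ tend to the endpoints of $J$. This yields
\[
\int_J\dist_h(\theta_\tau,\varphi_\tau)^2\dd\tau\leq C\alpha^{-1}D(t,\alpha).
\]
Finitely many such intervals, chosen independently of $\theta$, cover $[t_0,t_1]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:monotone}}

Let $\partial^+$ denote the upper right Dini derivative in time.

\begin{lemma}\label{lem:dini}
Let $s$ be regular. Let $F:[0,\infty)\to[0,\infty)$ be convex with $F(0)=0$, and let $F''$ denote its almost everywhere second derivative. Then $\int F(\theta_{s'})\leq\int F(\theta_s)$ for all $s'>s$, and
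\[
\partial^+\!\int F(\theta_s)\leq-\int F''(\theta_s)|\nabla\theta_s|^2.
\]
Moreover, $\theta_{s'}\to\theta_s$ in $L^1\cap L^2$ as $s'\downarrow s$.
\end{lemma}

\begin{proof}
Extend $F$ by zero to $\R$ and convolve it with a rescaled mollifier supported in $(\varepsilon,2\varepsilon)$. The resulting $F_\varepsilon$ is admissible in (D3). We have $0\leq F_\varepsilon\leq F$, $F_\varepsilon\to F$ everywhere, and $F_\varepsilon''\to F''$ almost everywhere. By Fatou's lemma, \eqref{eq:energy} holds for $F$. The functional $I(f):=\int F''(f)|\nabla f|^2$ is nonnegative and lower semicontinuous on $H^1$. As $s$ is a Lebesgue point,
\[
\liminf_{\varepsilon\downarrow0}\frac1\varepsilon\int_s^{s+\varepsilon}I(\theta_\tau)\dd\tau\geq I(\theta_s),
\]
which gives the bound on the derivative. Taking $F(z)=z^2$ gives $\|\theta_{s'}\|_{L^2}\leq\|\theta_s\|_{L^2}$, so narrow convergence improves to $L^2$ convergence. Tightness then gives $L^1$ convergence.
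\end{proof}

\begin{lemma}\label{lem:integrate}
Let $s_1<t$ be regular, let $N:[s_1,t]\to\R$, and let $k\geq0$ be measurable. Suppose there is $C$ such that, for every regular $s\in[s_1,t)$, we have $\partial^+N(s)\leq-k(s)$ and $N(s')\leq N(s)+C(s'-s)$ for all $s'\in(s,t]$. Then $N(t)\leq N(s_1)-\int_{s_1}^tk$.
\end{lemma}

\begin{proof}
The function $N(s)-Cs$, restricted to the regular times and $t$, extends to a nonincreasing function on $[s_1,t]$. The derivative of the extension is at most $-k-C$ almost everywhere. The increment of a nonincreasing function is at most the integral of its derivative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
Replace $\psi_s$ by $\e^{\varepsilon\Delta}\psi_s$, so that $\psi$ is of Schwartz class up to time $t$, and set $N(s):=\int\psi_s\theta_s^*$. It suffices to show that $N(t)\leq N(s)$ for regular $s$ and then let $\varepsilon\to0$.

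Fix a regular $s<t$ and let $f:=\theta_s^*$. Then $f\in H^1$, so $f$ is locally absolutely continuous in $r>0$. Define the convex function
\[
F(z):=\int_0^\infty\big(z-f(r)\big)_+|\psi_s'(r)|\dd r.
\]
Its left and right derivatives at $z$ are the integrals of $|\psi_s'|$ over $\{r:f(r)<z\}$ and $\{r:f(r)\leq z\}$. Hence $\psi_s(r)$ is a subgradient of $F$ at $f(r)$, and for $s'\in(s,t]$,
\begin{equation}\label{eq:increment}
N(s')-N(s)\leq\int F(\theta_{s'})-\int F(\theta_s)+\int(\psi_{s'}-\psi_s)\theta_{s'}^*.
\end{equation}
By Lemma~\ref{lem:dini}, this is at most $\nu(\R^d)\|\partial_s\psi\|_{L^\infty}(s'-s)$.

For almost every $r$ with $f'(r)\neq0$, the function $F$ is twice differentiable at $f(r)$. Differentiating the subgradient relation there gives $\psi_s'=F''(f)f'$. Thus, by \eqref{eq:PS},
\[
\int F''(\theta_s)|\nabla\theta_s|^2\geq\int F''(f)|\nabla f|^2=\int\nabla\psi_s\cdot\nabla f=\int f\,\partial_s\psi_s.
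\]
We also have $\theta_{s'}^*\to f$ in $L^2$ as $s'\downarrow s$. Therefore \eqref{eq:increment} and Lemma~\ref{lem:dini} give $\partial^+N(s)\leq0$, and Lemma~\ref{lem:integrate} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:static}}

Start with $J=[s_0/2,2s_0]$; we will shrink it once. Choose $\kappa>0$ and then $L$ so that
\[
4\kappa\leq h,\qquad 4\kappa<\varphi_s(0),\qquad\varphi_s(L)<\kappa/2\qquad\text{for all }s\in J.
\]
Let $f$ and $g$ be as in the proposition, and omit the arguments of $\Lambda$ and $\cE_k$. Both quantities are unchanged by translating $f$. Constants in this subsection depend only on $d,\nu,s_0,h$. Since $f\preceq g$, we have $0\leq f\leq g(0)$ and $|\{f>\kappa/2\}|\leq C$.

By Lemma~\ref{lem:nondeg}, $g$ is a smooth function of $|x|^2\in[0,\infty)$ with strictly negative derivative. We can therefore write
\[
|\nabla g|=\lambda(g),\qquad\Delta g=\sigma(g),
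\]
where $\lambda^2$ and $\sigma$ are smooth on $[\kappa/2,g(0)]$, uniformly in $s\in J$, and $\lambda>0$ on $(0,g(0))$.

We first show that $\Lambda$ controls smooth functionals of $f^*$ linearly.

\begin{lemma}\label{lem:casimir}
Let $Q\in C^2([0,g(0)])$ vanish on $[0,\kappa/2]$, and let $\xi\in C^2_b(\R^d)$ be radial. Then
\begin{equation}\label{eq:casimir}
\Big|\int\xi\,\big(Q(f^*)-Q(g)\big)\Big|\leq C\|\xi\|_{C^2}\|Q\|_{C^2}\Lambda.
\end{equation}
Moreover,
\begin{equation}\label{eq:volumes}
\int_\kappa^\infty\big||\{f>z\}|-|\{g>z\}|\big|\dd z\leq C\sqrt\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|\xi\|_{C^2}=\|Q\|_{C^2}=1$. The radial function $\xi Q'(g)$ is supported in $B_L$, and its derivative is bounded by $Cr$. By \eqref{eq:parts},
\[
\Big|\int\xi Q'(g)(g-f^*)\Big|\leq C\Lambda.
\]
The same argument applies with $\xi=1$ and $Q$ replaced by $Q_0(z):=\frac12(z-\kappa/2)_+^2$.

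Let $T_Q:=Q(f^*)-Q(g)-Q'(g)(f^*-g)$ be the Taylor remainder. Since $|Q''|\leq Q_0''$, we have $|T_Q|\leq T_{Q_0}$. Since $\int Q_0(f)\leq\int Q_0(g)$,
\[
\int T_{Q_0}\leq\int Q_0'(g)(g-f^*)\leq C\Lambda.
\]
This proves \eqref{eq:casimir}. Next, $T_{Q_0}\geq\frac12|Q_0'(f^*)-Q_0'(g)|^2$, and this difference vanishes outside a set of measure $C$. Hence $\|Q_0'(f^*)-Q_0'(g)\|_{L^1}\leq C\sqrt\Lambda$, and the layer-cake formula gives \eqref{eq:volumes}.
\end{proof}

Now set
\[
K(z):=\tfrac13(z-\kappa)_+^3,\qquad k_1:=(K')^2,\qquad w_a:=K(f(a+\cdot\,))-K(g).
\]
The next lemma reduces an $H^1$ bound on $w_a$ to an $L^1$ bound.

\begin{lemma}\label{lem:garding}
There is $C_0>0$ such that, for every $a\in\R^d$,
\[
\|w_a\|_{H^1}^2\leq2\cE_{k_1}+C_0\Lambda+C_0\|w_a\|_{L^1}^2.
\]
\end{lemma}

\begin{proof}
We may take $a=0$ and write $w=w_0$. The function $K(g)$ lies in $C_c^2$ and satisfies $-\Delta K(g)=b(g)$, where
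\[
b(z):=-2(z-\kappa)_+\lambda(z)^2-(z-\kappa)_+^2\sigma(z).
\]
For $z>\kappa$, we have $b'(z)=-2\lambda(z)^2+O(z-\kappa)$. Thus $b'\leq0$ on an interval $(\kappa,\kappa+c)$, and consequently $b'\leq CK'$ almost everywhere on $[0,g(0)]$. With $Q(z):=\int_0^zbK'$, it follows that
\[
Q(f)-Q(g)-b(g)w=\int_g^f\big(b(z)-b(g)\big)K'(z)\dd z\leq Cw^2
\]
pointwise, whatever the sign of $f-g$. The function $Q$ is $C^2$, so \eqref{eq:casimir} with $\xi=1$ gives $\int b(g)w\geq-C\Lambda-C\|w\|_{L^2}^2$. Expanding $\|\nabla K(g)+\nabla w\|_{L^2}^2$, we obtain
\[
\cE_{k_1}=\|\nabla w\|_{L^2}^2+2\int b(g)w\geq\|w\|_{H^1}^2-C\Lambda-C\|w\|_{L^2}^2.
\]
By Nash's inequality, $C\|w\|_{L^2}^2\leq\frac12\|\nabla w\|_{L^2}^2+C'\|w\|_{L^1}^2$, and the lemma follows.
\end{proof}

Choose levels $2\kappa<h_1<h_2<h_3<\varphi_{s_0}(0)$, with $h_1$ so close to the maximum that $|\{\varphi_{s_0}>h_1\}|<1/(4C_0)$. Shrink $J$ around $s_0$ so that
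\begin{equation}\label{eq:top}
h_3<\varphi_s(0)\quad\text{and}\quad|\{\varphi_s>h_1\}|\leq\frac1{4C_0}\qquad\text{for all }s\in J.
\end{equation}
Then $\lambda$ is smooth and bounded below on $[\kappa/2,h_3]$, uniformly in $s\in J$. Fix $\chi\in C_c^\infty((\kappa/2,h_3))$ with $\chi\geq0$ and $\chi=1$ on $[\kappa,h_2]$.

\begin{lemma}\label{lem:eikonal}
There is $C_1$ such that $\eta:=\cE_\chi+C_1\Lambda$ satisfies
\begin{equation}\label{eq:eikonal}
\Lambda+\int\chi(f)\big(|\nabla f|-\lambda(f)\big)^2+2\int_0^\infty(\chi\lambda)(z)\big(\Per\{f>z\}-\Per\{f^*>z\}\big)\dd z\leq\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q(z):=\int_0^z\chi\lambda$. By the coarea formula, the third term in \eqref{eq:eikonal} is $2\int|\nabla Q(f)|-2\int|\nabla Q(f^*)|$. Expand the square in the second term, and subtract the same expression for $g$, which vanishes. The sum of the second and third terms is then
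\[
\cE_\chi+\int\big((\chi\lambda^2)(f)-(\chi\lambda^2)(g)\big)+2\int\big(|\nabla Q(g)|-|\nabla Q(f^*)|\big).
\]
The first integral is at most $C\Lambda$ by \eqref{eq:casimir}. For the second, let $X(x):=\zeta(|x|)x/|x|$, where $\zeta$ is smooth, takes values in $[0,1]$, vanishes near $0$, and equals $1$ on $\{g\leq h_3\}$. By \eqref{eq:top}, one $\zeta$ works for all $s\in J$. We have $|\nabla Q(g)|=-X\cdot\nabla Q(g)$ and $|\nabla Q(f^*)|\geq-X\cdot\nabla Q(f^*)$. Hence
\[
\int\big(|\nabla Q(g)|-|\nabla Q(f^*)|\big)\leq\int(\nabla\cdot X)\big(Q(g)-Q(f^*)\big)\leq C\Lambda,
\]
by \eqref{eq:casimir} with $\xi=\nabla\cdot X$.
\end{proof}

All three terms on the left of \eqref{eq:eikonal} are nonnegative. We use them to find a center.

\begin{lemma}\label{lem:rays}
There is $a\in\R^d$ such that
\[
\|w_a\|_{L^1}\leq C\sqrt\eta+|\{g>h_1\}|^{1/2}\|w_a\|_{L^2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: one level set.} By \eqref{eq:eikonal}, \eqref{eq:volumes}, and Chebyshev's inequality, there is $z\in(h_1,h_2)$ such that $E:=\{f>z\}$ and $B_{r_0}:=\{g>z\}$ satisfy
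\[
\Per(E)-\Per(E^*)\leq C\eta,\qquad\big||E|-|B_{r_0}|\big|\leq C\sqrt\eta.
\]
By Theorem~\ref{thm:FMP}, after translating $f$,
\begin{equation}\label{eq:oneball}
|E\triangle B_{r_0}|\leq C\sqrt\eta.
\end{equation}
We prove the lemma for this translate, with $a=0$.

\emph{Step 2: the lower level sets.} Define $r_1$ by $g(r_1)=\kappa$, so that $c\leq r_0\leq r_1\leq L$. Let $S(y):=\min\{\max\{y,\kappa\},z\}$, and define $\varrho:\R^d\to[r_0,r_1]$ by $g(\varrho)=S(f)$. Then $\varrho\in H^1_{\rm loc}$, $\varrho=r_0$ on $E$, and
\[
|\nabla\varrho|=\indc_{\{\kappa<f<z\}}\frac{|\nabla f|}{\lambda(f)}.
\]
By \eqref{eq:eikonal} and the Cauchy--Schwarz inequality, $V:=(|\nabla\varrho|-1)_+$ satisfies $\|V\|_{L^1}\leq C\sqrt\eta$.

For a unit vector $\omega$, let $\ell(\omega)$ be the measure of $\{r\in[r_0/2,r_0]:r\omega\notin E\}$. Take a representative of $\varrho$ that is locally absolutely continuous on almost every open ray from the origin. We claim that, for almost every $\omega$ and all $r\in[r_0,r_1]$,
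\begin{equation}\label{eq:ray}
\varrho(r\omega)-r\leq\frac{2r_1}{r_0}\,\ell(\omega)+\int_{r_0/2}^{r_1}V(\tau\omega)\dd\tau.
\end{equation}
If $\ell(\omega)=r_0/2$, this holds because $\varrho\leq r_1$. Otherwise, for each $\ell'\in(\ell(\omega),r_0/2)$ there is $r'\in[r_0-\ell',r_0]$ with $\varrho(r'\omega)=r_0$. Integrating $\partial_r\varrho\leq1+V$ from $r'$ to $r$ and letting $\ell'\downarrow\ell(\omega)$ gives \eqref{eq:ray}.

Integrating \eqref{eq:ray} in polar coordinates and using \eqref{eq:oneball}, we find
\[
\int_{B_{r_1}\setminus B_{r_0}}(\varrho-|x|)_+\leq C\big(|B_{r_0}\setminus E|+\|V\|_{L^1}\big)\leq C\sqrt\eta.
\]
The function $(S(g)-S(f))_+$ is at most $C(\varrho-|x|)_+$ on this annulus. It is at most $z\indc_{B_{r_0}\setminus E}$ on $B_{r_0}$, and it vanishes outside $B_{r_1}$. Its integral is therefore at most $C\sqrt\eta$. By \eqref{eq:volumes}, we also have $|\int(S(g)-S(f))|\leq C\sqrt\eta$. Together these give
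\[
\|S(f)-S(g)\|_{L^1}\leq C\sqrt\eta.
\]

\emph{Step 3: conclusion.} Outside $E\cup B_{r_0}$, we have $w_0=K(S(f))-K(S(g))$, so this region contributes at most $C\sqrt\eta$ to $\|w_0\|_{L^1}$. The same holds for $E\setminus B_{r_0}$, by \eqref{eq:oneball} and the boundedness of $w_0$. On $B_{r_0}\subset\{g>h_1\}$ we use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
By Lemma~\ref{lem:rays} and \eqref{eq:top}, there are $a$ and a constant $C_2$ such that $C_0\|w_a\|_{L^1}^2\leq C_2\eta+\frac12\|w_a\|_{L^2}^2$. Inserting this in Lemma~\ref{lem:garding} gives
\[
\|w_a\|_{H^1}^2\leq4\cE_{k_1}+2C_2\cE_\chi+C\Lambda.
\]
Since $G_h$ vanishes on $[0,2\kappa]$, we can write $G_h=\widetilde G\circ K$ with $\widetilde G$ smooth. As $f$, $g$, and $\nabla K(g)$ are bounded, the chain rule gives $\dist_h(f,g)^2\leq C_3\|w_a\|_{H^1}^2$. Thus \eqref{eq:static1} holds for the function $F$ defined by
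\[
F''=C_3(4k_1+2C_2\chi),\qquad F(0)=F'(0)=0.
\]
This $F$ is convex, of class $C^2$, and vanishes on $[0,\kappa/2]$. Hence \eqref{eq:static2} follows from $f\preceq g$ and \eqref{eq:casimir}.
\end{proof}

\section{Proof of Corollary~\ref{cor:functionals}}

Dividing \eqref{eq:main} by $\alpha$ and letting $\alpha\to0$ gives the case $p=\infty$. In particular, $\cR\leq C$.

Let $m:=\varphi_t(0)$ and $z\in[m/4,m/2]$. Set $\alpha:=|\{\theta_t>z\}|$, which is at most $4\nu(\R^d)/m$. By \eqref{eq:Gamma}, \eqref{eq:main}, and $\theta_t\leq m$,
\[
\Gamma_{\varphi_t}(z)-\Gamma_{\theta_t}(z)\geq\max\big\{c\alpha\cR,\ \Gamma_{\varphi_t}(m/2)-m\alpha\big\}\geq c'\cR.
\]
For the last step, use the second entry and $\cR\leq C$ if $2m\alpha\leq\Gamma_{\varphi_t}(m/2)$, and the first entry otherwise. For all other $z>0$, the difference is nonnegative. The claims for $1<p<\infty$ and for the entropy now follow from the identities
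\[
\|f\|_{L^p}^p=p(p-1)\int_0^\infty z^{p-2}\Gamma_f(z)\dd z,\qquad
-H(f)=\lim_{\varepsilon\to0}\Big(\int_\varepsilon^\infty\Gamma_f(z)\frac{\mathrm{d}z}z+1+\log\varepsilon\Big).
\]
The second holds for bounded probability densities with finite entropy, by dominated convergence, since the expression in parentheses equals $\int\big(f\log\max\{f,\varepsilon\}+\min\{f,\varepsilon\}\big)$.

Finally, if $\theta_t$ has finite variance and mean $\bar x$, then
\[
\Var(\theta_t)=\int_0^\infty2r\Big(1-\int_{B_r(\bar x)}\theta_t\Big)\dd r\geq\Var(\varphi_t)+\int_0^\infty2rD(t,|B_r|)\dd r,
\]
and we apply \eqref{eq:main} for $r\leq1$.\qed

\section{Proofs of Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:conjecture}}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Since $\theta_t\preceq\varphi_t$, (iii) implies (i) and (ii). Suppose that (i) or (ii) holds, or that the variances or entropies agree as in the statement. We prove (iv) in three steps, and then show that (iv) implies (iii).

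\emph{Step 1: $\theta_s$ is a translate of $\varphi_s$.} By Theorem~\ref{thm:main} or Corollary~\ref{cor:functionals}, for almost every $s\in(0,t)$ we have $\dist_{1/n}(\theta_s,\varphi_s)=0$ for all $n$. When $1/n<\varphi_s(0)$, the function $G_{1/n}(\varphi_s)$ is nonzero, so the infimum is attained at some $a_n$. Then $\{\theta_s>z\}=a_n+\{\varphi_s>z\}$ up to null sets for all $z>1/n$. Thus $a_n=:a(s)$ does not depend on $n$, and $\theta_s=\varphi_s(\,\cdot-a(s))$.

The family $(\theta_s)_{s\in[0,t]}$ is tight, so these centers are bounded. By narrow continuity, $\theta_s$ is a translate of $\varphi_s$ for every $s\in[0,t]$, including $s=0$. Distinct translates of a nonzero finite measure are different, so $a(s)$ is unique and $a$ is continuous on $[0,t]$.

\emph{Step 2: regularity of the path.} Fix $s_0\in(0,t]$ and a nonzero radial $\zeta\in C_c^\infty$ with $\zeta\geq0$. Set
\[
Z(x):=(x-a(s_0))\,\zeta(x-a(s_0)),\qquad\Psi(s,b):=\int Z(x)\varphi_s(x-b)\dd x.
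\]
The map $\Psi$ is smooth. By Lemma~\ref{lem:nondeg}, the matrix
\[
\nabla_b\Psi(s_0,a(s_0))=\int\zeta(y)\beta(s_0,y)\,y\otimes y\dd y
\]
is invertible. By (D1), $\Psi(s,a(s))=\int Z\theta_s$ is absolutely continuous near $s_0$. The implicit function theorem expresses $a(s)$ as a smooth function of $s$ and $\int Z\theta_s$ near $s_0$. Hence $a$ is locally absolutely continuous on $(0,t]$.

\emph{Step 3: the drift.} Inserting $\theta_s=\varphi_s(\,\cdot-a(s))$ in the equation gives $(u-\dot a)\cdot\nabla\varphi_s(x-a(s))=0$ almost everywhere. By Lemma~\ref{lem:nondeg}, this is \eqref{eq:tangent}. It implies
\[
c_d|\dot a(s)|=\int_{B_1}|\dot a(s)\cdot y|\dd y\leq\int_{B_1(a(s))}|u(s,x)|\dd x.
\]
So $\dot a\in L^1(0,t)$, and (iv) holds.

\emph{Step 4: (iv) implies (iii).} Fix $\tau\in(0,t]$ and a radial $\zeta\in C_c^\infty$, and let $\psi_s:=\e^{(\tau-s)\Delta}\zeta$. Let $\chi_n:=\chi(\,\cdot/n)$, where $\chi\in C_c^\infty$ is radial and equals $1$ near $0$. Test the equation on $[\varepsilon,\tau]$ with $(\chi_n\psi_s)(x-a(s))$; this is justified by approximating $a$ in $W^{1,1}$. The gradient of the test function is parallel to $x-a(s)$, so the terms containing $u$ and $\dot a$ cancel by \eqref{eq:tangent}. Letting $n\to\infty$ and then $\varepsilon\to0$ gives
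\[
\int\zeta(x-a(\tau))\theta_\tau(x)\dd x=\int\psi_0\dd\nu=\int\zeta\varphi_\tau.
\]
Hence $\int_{B_r(a(\tau))}\theta_\tau=\int_{B_r}\varphi_\tau$ for all $r$, which gives (iii). By Step 1, $\theta_\tau$ is then a translate of $\varphi_\tau$. Since $\varphi_\tau$ is strictly decreasing, the same identity shows that its center is $a(\tau)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
For a nonzero radial $\chi\in C_c^\infty$, the field $u(x)=\chi(x)(-x_2,x_1,0,\dots,0)$ is divergence-free and is not of the form \eqref{eq:rigid}. It satisfies \eqref{eq:tangent} for every constant path in the subspace $\{x_1=x_2=0\}$, which contains $d-1$ affinely independent points. This proves the first and last assertions.

Now let $a_1,\dots,a_d$ be the paths from Theorem~\ref{thm:rigidity}, with $a_i(0)=y_i$. Consider a time $s$ at which they are affinely independent. Discarding a null set of times, we may assume that $u(s,\cdot)\in L^1_{\rm loc}$ and that all $d$ identities \eqref{eq:tangent} hold for almost every $x$. Choose Euclidean coordinates in which the points $a_i(s)$ lie in $\{x_d=0\}$.

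Subtracting the identities shows that each $u\cdot(a_i-a_1)$ is affine in $x$. Hence $u_1,\dots,u_{d-1}$ are affine. By \eqref{eq:tangent}, $x_du_d$ is then a polynomial of degree at most two. This polynomial is divisible by $x_d$ because $u_d\in L^1_{\rm loc}$, so $u=v+\Omega x$. The quadratic and linear terms of \eqref{eq:tangent} in $x-a_i$ give $\Omega^\top=-\Omega$ and $\dot a_i=v+\Omega a_i$.

It follows that the distances $|a_i-a_j|$ stay constant for as long as the points are affinely independent. By continuity, they are affinely independent on all of $[0,t]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:drift}}

The task is to replace the optimal translations in Theorem~\ref{thm:main} by a Lipschitz path. We may assume $R\geq1$. Choose $h$ so that $\varphi_s>2h$ on $B_{R+3}$ for $s\in[t_0,t_1]$, and write $\gamma(s):=\dist_h(\theta_s,\varphi_s)$. By Theorem~\ref{thm:main}, it suffices to bound the left side of the claimed inequality by $C\cR$. For $a=0$, it is at most $C$ by the energy inequality and the bound on $u$. We may therefore assume that $\cR$ is small.

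\emph{Step 1: approximate centers.} Call $b\in\R^d$ an \emph{$\varepsilon$-center} at time $s$ if
\[
\|G_h(\theta_s(b+\cdot\,))-G_h(\varphi_s)\|_{L^\infty}\leq\varepsilon.
\]
If $\varepsilon<h$, this implies
\begin{equation}\label{eq:center}
|\theta_s(b+\cdot\,)-\varphi_s|\leq\varepsilon\ \text{ on }B_{R+3},\qquad\theta_s(b+\cdot\,)\leq\max\{\varphi_s,h\}+\varepsilon\ \text{ on }\R^d.
\end{equation}
We have $\theta_s\leq\varphi_{t_0/2}(0)$ for $s\geq t_0/2$. By Duhamel's formula, $\theta$ is H\"older continuous on $[t_0,t_1]\times\R^d$, with a norm depending only on the permitted parameters. Given $\varepsilon$, there is thus $\gamma_0>0$ such that, whenever $\gamma(s)\leq\gamma_0$, the infimum defining $\gamma(s)$ is attained at an $\varepsilon/4$-center. If $\cR$ is small enough, every $s\in[t_0,t_1]$ is close to such a time, and so has an $\varepsilon/2$-center.

\emph{Step 2: the path.} Let $\zeta$ be a symmetric decreasing mollifier supported in $B_1$, and let $\Theta_s:=\zeta\star\theta_s$. By Lemma~\ref{lem:nondeg} applied to $\zeta\star\nu$, the function $\zeta\star\varphi_s$ is strictly decreasing and has a nondegenerate maximum at $0$. Its maximum value is at least $\varphi_s(1)$.

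Let $b$ be any $\varepsilon$-center at time $s$. By \eqref{eq:center}, $\Theta_s(b+\cdot\,)$ is within $C\varepsilon$ of $\zeta\star\varphi_s$ in $C^2(B_3)$, and is at most $\varphi_s(2)+\varepsilon$ outside $B_3$. Fix $\varepsilon$ small. Then $\Theta_s$ is uniformly concave on a ball of fixed radius around $b$, and has a unique global maximum point $a(s)$, which lies in that ball. Moreover,
\begin{equation}\label{eq:a-b}
|a(s)-b|\leq C|\nabla\Theta_s(b)|\leq C\|\theta_s(b+\cdot\,)-\varphi_s\|_{L^2(B_1)}\leq1.
\end{equation}
The equation gives $|\partial_s\nabla\Theta|\leq C$. Nearby times $s,s'$ have a common $\varepsilon$-center, so uniform concavity yields
\[
c|a(s)-a(s')|\leq|\nabla\Theta_s(a(s'))|=|\nabla\Theta_s(a(s'))-\nabla\Theta_{s'}(a(s'))|\leq C|s-s'|.
\]

\emph{Step 3: the estimate.} Let $w_s(y):=\theta_s(a(s)+y)-\varphi_s(y)$. We claim that $\|w_s\|_{H^1(B_R)}\leq C\gamma(s)$ for almost every $s$. Note that $G_h$ leaves $\varphi_s$ and $\theta_s(b+\cdot\,)$ unchanged on $B_{R+3}$ for every $\varepsilon$-center $b$. If $\gamma(s)\leq\gamma_0$, the claim follows from \eqref{eq:a-b} with the optimal $b$. Otherwise,
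\[
\|w_s\|_{H^1(B_R)}\leq\|G_h(\theta_s)\|_{H^1}+C\leq\gamma(s)+C\leq C\gamma(s).
\]
This bounds the first term in the theorem.

The field $\tilde u(s,y):=u(s,a(s)+y)-\dot a(s)$ is divergence-free and bounded by $C$. Subtracting the equations in the moving frame gives
\[
\beta\,\tilde u\cdot y=-\tilde u\cdot\nabla\varphi=\partial_sw+\nabla\cdot(\tilde uw-\nabla w).
\]
The right side has norm at most $C\sqrt\cR$ in $H^{-1}((t_0,t_1)\times B_R)$. Multiplication by $1/\beta$ is bounded on this space by Lemma~\ref{lem:nondeg}, which bounds the second term.\qed

\section{Proof of Theorem~\ref{thm:point}}

Let $1<p<2$ and $\vartheta:=1-1/p$. Define $q=q(s)$ by $1/q=1-\vartheta s/t$, so that $q$ increases from $1$ to $p$ on $[0,t]$. Set
\[
N(s):=\log\frac{\|\theta_s\|_{L^q}}{\|\Phi_s\|_{L^q}},\qquad
v_s:=\frac{\theta_s^{q/2}}{\|\theta_s\|_{L^q}^{q/2}},\qquad
\gamma(s):=\inf_{a}\big\|v_s-\Phi_{s/q}(\,\cdot-a)^{1/2}\big\|_{L^2}.
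\]
By Lemma~\ref{lem:dini} and narrow continuity, $\theta_s$ has mass one for all $s\leq t$, so these are well defined. Theorem~\ref{thm:main} gives $N\leq0$. The entropy gap is $Y_p:=H_p(\theta_t)-H_p(\Phi_t)=-N(t)/\vartheta$.

\emph{Step 1: the differential inequality.} On any interval $[s_1,t]$ with $s_1>0$, the exponent $q$ stays away from $1$ and $\theta$ is bounded in $L^1\cap L^\infty$. There, $z\mapsto z^q\log z$ is uniformly Lipschitz on the range of $\theta$, which justifies differentiation in $q$. By Lemma~\ref{lem:dini} with $F(z)=z^q$, the function $N$ satisfies the one-sided Lipschitz condition of Lemma~\ref{lem:integrate}, and at regular times
\begin{align*}
\partial^+\log\|\theta_s\|_{L^{q(s)}}&\leq\frac{\dot q}{q^2}\int v_s^2\log v_s^2-\frac{4(q-1)}{q^2}\int|\nabla v_s|^2\\
&=\frac\vartheta t\Big(\int v_s^2\log v_s^2-\frac{4s}q\int|\nabla v_s|^2\Big).
\end{align*}
The right side is read as $-\infty$ if $v_s\notin H^1$. With $\Phi$ in place of $\theta$, this is an equality and $v_s^2=\Phi_{s/q}$. Subtracting, and applying Theorem~\ref{thm:LSI} with $\tau=s/q$, we obtain $\partial^+N\leq-c_*\vartheta\gamma^2/t$. Lemma~\ref{lem:integrate} and $N\leq0$ then give
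\begin{equation}\label{eq:gross}
\frac{c_*}t\int_0^t\gamma(s)^2\dd s\leq Y_p,\qquad\text{and}\qquad-\vartheta Y_p\leq N(s)\leq0\quad\text{for regular }s<t.
\end{equation}

\emph{Step 2: conversion to $L^1$.} Fix a regular $s<t$ and $a\in\R^d$. Let $m:=\e^{N(s)}\leq1$, $f:=\theta_s/m$, and $g:=\Phi_s(\,\cdot-a)$, so that $\|f\|_{L^q}=\|g\|_{L^q}$. By the convexity of $z\mapsto z^{2/q}$,
\[
(g-f)_+\leq2g^{1-q/2}\,|g^{q/2}-f^{q/2}|.
\]
A Gaussian computation gives $\int g^{2-q}\int g^q=(q(2-q))^{-d/2}\leq(p(2-p))^{-d/2}$. By the Cauchy--Schwarz inequality,
\[
\int(g-f)_+\leq2\big(p(2-p)\big)^{-d/4}\big\|v_s-\Phi_{s/q}(\,\cdot-a)^{1/2}\big\|_{L^2}.
\]
Since $g-\theta_s=(1-m)g+m(g-f)$, we have $\|\theta_s-g\|_{L^1}\leq2(1-m)+2\int(g-f)_+$. Also $(1-m)^2\leq1-m\leq Y_p$ by \eqref{eq:gross}. Therefore
\[
\inf_a\|\theta_s-\Phi_s(\,\cdot-a)\|_{L^1}^2\leq8Y_p+32\big(p(2-p)\big)^{-d/2}\gamma(s)^2.
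\]
Averaging in $s$ and using \eqref{eq:gross} proves \eqref{eq:renyi} for $p>1$.

\emph{Step 3: the remaining bounds.} Jensen's inequality gives $H(\theta_t)\geq H_p(\theta_t)$, and $H_p(\Phi_t)\to H(\Phi_t)$ as $p\downarrow1$. This proves \eqref{eq:renyi} for $p=1$. Since Gaussians maximize entropy at fixed variance,
\[
\Var(\theta_t)\geq2dt\,\e^{2Y_1/d}\geq2dt+4tY_1,
\]
which gives \eqref{eq:variance}. Finally, take $p=1+1/d$. By convexity and \eqref{eq:parts},
\[
\int\Phi_t^p-\int\theta_t^p\leq p\int\Phi_t^{p-1}(\Phi_t-\theta_t^*)\leq p\,\Phi_t(0)^{p-1}\sup_\alpha D(t,\alpha).
\]
Dividing by $\int\Phi_t^p=p^{-d/2}\Phi_t(0)^{p-1}$ yields $1-\e^{-Y_p/d}\leq3\sup_\alpha D(t,\alpha)$. Since $(p(2-p))^{d/2}\geq3/4$ and $\cA\leq4$, \eqref{eq:supD} follows from \eqref{eq:renyi}.\qed

\section{Proofs of Propositions~\ref{prop:existence} and~\ref{prop:sharp}}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
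Mollify $u$ at scale $1/n$ and cut off an antisymmetric potential. This gives smooth, compactly supported, divergence-free fields $u_n$ that agree with the mollification on $[0,n]\times B_n$. Let $\theta^n$ be the classical solution with drift $u_n$ and datum $\e^{\Delta/n}\mu$. It satisfies \eqref{eq:energy} with equality. The solution operators are doubly stochastic, so $\theta_s^n$ has mass $\mu(\R^d)$ and $\theta^n_s\preceq\e^{\Delta/n}\mu\preceq\mu$. By the maximum principle and Theorem~\ref{thm:main},
\[
\|\theta_s^n\|_{L^\infty}\leq\min\big\{\|\mu\|_{L^\infty},\ (4\pi s)^{-d/2}\mu(\R^d)\big\}.
\]
Thus $\theta^n$ is bounded in the spaces in (D1).

Under either hypothesis, the functions $s\mapsto\int\zeta\theta_s^n$ are equicontinuous on compact subsets of $[0,\infty)$ for each $\zeta\in C_c^\infty$. Along a subsequence, $\theta^n_s\to\theta_s$ vaguely for every $s$. By the $H^1$ bound, the convergence is also strong in $L^2_{\rm loc}((0,\infty)\times\R^d)$. The limit is vaguely continuous, has datum $\mu$, and satisfies (D1).

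Either hypothesis gives $\theta|u|/(1+|x|)\in L^1((0,T)\times\R^d)$ for all $T$. Testing with dilated cutoffs then shows that $\theta_s$ has mass $\mu(\R^d)$ for all $s$. It follows that $\theta$ is narrowly continuous and that, along a further subsequence, $\theta^n_s\to\theta_s$ in $L^1$ for almost every $s$. Conditions (D2) and (D3) pass to the limit by weak lower semicontinuity.

If $u$ is bounded, every dissipative solution satisfies Duhamel's formula
\begin{equation}\label{eq:duhamel}
\theta_t=\e^{t\Delta}\mu-\int_0^t\nabla\cdot\e^{(t-s)\Delta}\big(u(s,\cdot)\theta_s\big)\dd s.
\end{equation}
Uniqueness follows from $\|\nabla\Phi_s\|_{L^1}\leq Cs^{-1/2}$ and the singular Gr\"onwall inequality in $L^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take a nonzero radial $\chi\in C_c^\infty$ with $\chi\geq0$, and let
\[
v:=(\partial_2,-\partial_1,0,\dots,0)(x_1x_2\chi).
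\]
This field is odd and divergence-free, and $v\cdot x=(x_1^2-x_2^2)\chi$. Iterating \eqref{eq:duhamel} gives $\theta_s=\varphi_s+\varepsilon w_s+O(\varepsilon^2)$ in $L^1$, uniformly for $s\in(0,t]$, where
\[
w_s:=\int_0^s\e^{(s-\tau)\Delta}\big((x_1^2-x_2^2)\chi\,\beta(\tau,\cdot)\big)\dd\tau,\qquad\|w_s\|_{L^1}\leq C\sqrt s.
\]
The source is odd under reflection in each of the orthogonal hyperplanes $\{x_1=\pm x_2\}$, and it is nonnegative and nonzero on the wedge $\{x_1>|x_2|\}$. Hence $w_s>0$ on this wedge.

Let $\psi_s:=\e^{(t-s)\Delta}\indc_{B_\rho}$, so that $\|\nabla\psi_s\|_{L^\infty}\leq C(t-s)^{-1/2}$ uniformly in $\rho$. The radial field $\varphi_s\nabla\psi_s$ is a gradient, and is therefore orthogonal to $v$. By \eqref{eq:duhamel},
\[
D(t,|B_\rho|)\leq\int_{B_\rho}(\varphi_t-\theta_t)=-\varepsilon\int_0^t\!\!\int(\theta_s-\varphi_s)\,v\cdot\nabla\psi_s\dd x\dd s\leq C\varepsilon^2.
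\]

For the lower bound, let $f:=G_h(\theta_s)$, $g:=G_h(\varphi_s)$, and $g_a:=g(\,\cdot-a)$. Since $f$ and $g$ are even, $\|f-g_a\|_{L^2}=\|f-g_{-a}\|_{L^2}$. Since $g\star g$ is symmetric decreasing,
\[
\|g_a-g\|_{L^2}\leq\|g_a-g_{-a}\|_{L^2}\leq2\|f-g_a\|_{L^2}.
\]
Thus $\|f-g\|_{L^2}\leq3\dist_h(\theta_s,\varphi_s)$. As $\varepsilon\to0$, we have $(f-g)/\varepsilon\to G_h'(\varphi_s)w_s$ in measure. By Fatou's lemma,
\[
\liminf_{\varepsilon\to0}\varepsilon^{-2}\cR\geq\frac19\int_{t_0}^{t_1}\|G_h'(\varphi_s)w_s\|_{L^2}^2\dd s.
\]
This is positive, because $G_h'(\varphi_s)=1$ near the origin for $s$ near $t_0$.
\end{proof}

\end{document}
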